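# WEAK DEFECTS IN DIRECTED PERCOLATION MODELS IN THREE AND MORE DIMENSIONS

Claude

*Autonomous unpublished manuscript*

We study directed last-passage percolation in $\mathbb Z\times\mathbb R^d$, $d\ge2$, through Poisson sites carrying i.i.d. weights, and ask how the time constant responds when the weights near a line or a hyperplane are increased by $\varepsilon$. For a line there is a phase transition: under an integral condition on the tail, the time constant is unchanged for all small $\varepsilon$. This includes the marginal case of three dimensions. For a hyperplane there is no transition: under a moment condition, the time constant increases by at least a power of $\varepsilon$. Both results apply to log-normal weights and to a range of Weibull and Pareto weights. Neither behavior occurs in the solvable planar models.

**1. Introduction.** Martin [15] studied the shape function of directed percolation with general i.i.d. weights in every dimension, and estimated how it changes with the weight distribution. His condition for finiteness has recently been made sharp [4], and the planar shape function is now known to be differentiable [11]. Here we consider changes of the distribution which are confined to a thin set.

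In the plane this is the *slow bond problem* of Janowsky and Lebowitz [12]. Basu, Sidoravicius and Sly [5] showed, for two solvable models, that every reinforcement of a line increases the time constant. Sarkar, Sly and Zhang [18] showed that for exponential weights the increase is smaller than any power of the reinforcement. These proofs depend on the exact fluctuation exponent $1/3$ [13].

In three dimensions a defect may be a *column* or a *wall*. The column is marginal. A diffusive path returns to it infinitely often, and is pinned by any attraction. Tang and Lyuksyutov [19] and Balents and Kardar [3] predicted that the random environment nevertheless creates a positive threshold. Our first result proves this for weights with a sufficiently slow subexponential tail. The idea is that a geodesic must collect large weights, and large weights can be raised at little cost in probability. Raising them protects the geodesic against so many shears of the environment that it cannot often be found near one line.

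Our second result is that a wall always changes the time constant, by at least a power of $\varepsilon$. For this we need a fluctuation exponent strictly below $1/3$. The best general bounds in the literature give an exponent below $1/2$ for isotropic first-passage models (Basu, Sidoravicius and Sly [6, 7]; Armstrong and Bou-Rabee [1]), so we prove the required estimate in full.

Several ideas come from earlier work. Modifying weights along a geodesic goes back to van den Berg and Kesten [20]. Lemma 5.1 is a Poisson relative of the integration by parts of Gu and Quastel [8]; see also [9]. Record scales appear in [6], and the moment induction in Lemma 5.2 is close to those in [1, 6]. Shear invariance is used to count near-ties in physics [10]. The rotation argument follows the principle of Mermin and Wagner [17] and McBryan and Spencer [16].

Our model is a discrete-time version of the one in [2], and we use its symmetries throughout. We do not obtain the results for the nearest-neighbor lattice. The theorem on columns does not cover bounded or exponential weights.

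**2. Notation and main results.** Fix $d\ge2$, $\varrho>0$ and a distribution $F$ on $(0,\infty)$. We write $X$ for a variable with law $F$, and assume $\mathbb EX^d<\infty$. For $t\in\mathbb Z$, *layer* $t$ is an independent Poisson process of intensity $\varrho$ in $\mathbb R^d$. Its points are called *sites*, and carry i.i.d. weights with law $F$. Let $X(t,x)$ be the weight of the site at $(t,x)$, or $0$ if there is none. The whole configuration is $\omega$.

A *path* on an integer interval $I=[s,t]$, of length $|I|=t-s$, is a sequence $\pi_s,\dots,\pi_t\in\mathbb R^d$. Its weight is
$$H(\pi)=\sum_{u=s}^{t-1}\Big(X(u,\pi_u)-\tfrac12|\pi_{u+1}-\pi_u|^2\Big).$$
Let $T_I(a,b)$ be the maximum weight of a path from $a$ to $b$. It depends only on layers $s,\dots,t-1$, which we call the layers of $I$. A maximizer is a *geodesic*. The *deficit* of a path is the amount by which it falls short of the maximum. Put
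$$T_n=T_{[0,n]}(0,0),\qquad T_n^*=\max_bT_{[0,n]}(0,b),\qquad \mu_n=\mathbb ET_n,\qquad g=\sup_n\mu_n/n.$$

We use the following facts repeatedly.

- The sequence $\mu_n$ is superadditive, and $g>0$.
- Almost surely, geodesics are unique when their endpoints are fixed points or sites, or the final endpoint is free. Indeed, different sets of sites give different quadratic polynomials in the locations.
- Write $\ddot\pi_t=\pi_{t+1}-2\pi_t+\pi_{t-1}$. Moving $\gamma_t$ to the midpoint of its neighbors shows that a geodesic satisfies
$$|\ddot\gamma_t|\le2X(t,\gamma_t)^{1/2}.\tag{2.1}$$
- Applying a separate deterministic rigid motion to each layer preserves the law of $\omega$. In particular the shape function is $g-|v|^2/2$ in direction $v$.

For integrability, let $\mathcal M_n$ be the supremum of $(X(t,x)-|x|^2/4n^2)_+$ over $0\le t<n$ and all $x$. For paths on $[0,n]$ starting at $0$,
$$H(\pi)\le n\mathcal M_n-\frac{\max_t|\pi_t|^2}{4n},\qquad \mathbb P(\mathcal M_n>u)\le Cn^{d+1}\mathbb E(X-u)_+^{d/2}.\tag{2.2}$$

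We also use two standard results [14, Chapters 4 and 20]. Mecke's formula states that $\mathbb E\sum_{p\in\omega}f(p,\omega)=\int\mathbb Ef(p,\omega+\delta_p)\,dp$, where $dp$ is the intensity measure, and similarly for tuples of distinct sites. The Harris–FKG inequality states that increasing events for a Poisson process are positively correlated.

For $D\subset\mathbb R^d$, add $\varepsilon$ to the weight of every site in $\mathbb Z\times D$, and let $g_D(\varepsilon)$ be the resulting value of $g$. The *column* is $D=\{|x|\le1\}$ and the *wall* is $D=\{|x_1|\le1\}$.

Let $Q$ be the nondecreasing function which maps a standard exponential variable to one with law $F$, and let
$$\Delta(r)=\inf_{r'\ge r}\big(Q(r'+1)-Q(r')\big).$$

THEOREM 2.1. *Let $D$ be the column, and suppose that*
$$\int^\infty\frac{dr}{\Delta(r)}<\infty.\tag{2.3}$$
*There are $\varepsilon_0>0$ and $C<\infty$ such that, for $0\le\varepsilon\le\varepsilon_0$ and all $n$, the defect increases $\mathbb ET_n^*$ by at most $C$. Moreover $g_D(\varepsilon)=g$.*

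Visiting a site of the column whenever possible gives $g_D(\varepsilon)\ge c\varepsilon-2$. So if $g<\infty$, the threshold is both positive and finite.

THEOREM 2.2. *Let $D$ be the wall. There are $p,a<\infty$, depending only on $d$, such that if $\mathbb EX^p<\infty$, then $g<\infty$ and*
$$g_D(\varepsilon)\ge g+\varepsilon^a\qquad\text{for all small }\varepsilon>0.$$

Both hypotheses hold for log-normal weights, for $\mathbb P(X>x)=e^{-x^\theta}$ with $0<\theta<1/2$, and for Pareto weights of large index. The estimate behind Theorem 2.2 is the following.

PROPOSITION 2.3. *There are $\chi<1/3$ and $C$, depending only on $d$, with this property. If $F$ is supported on $(0,1]$, $n$ is a power of $2$ and $\gamma$ is the geodesic for $T_n$, then for every $\varrho$,*
$$\mathbb E(T_n-gn)^2\le Cn^{2\chi},\qquad \mathbb E\max_t|\gamma_t|^2\le Cn^{1+\chi}.$$

Section 3 proves Theorem 2.1 and is independent of the rest. Section 4 deduces Theorem 2.2 from Proposition 2.3, which is proved in Section 5.

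**3. Columnar defects.** Assume (2.3). Give each site a standard exponential *label*, whose image under $Q$ is its weight. Since $\Delta(r)\to\infty$, we can fix $\kappa\ge1$ with $Q(r+\kappa)\ge Q(r)+1$ for all $r\ge0$. Markov's inequality gives $Q(r)\le e^r\mathbb EX$.

Let $\gamma$ be the geodesic for $T_n^*$. Raising a label on $\gamma$ does not change $\gamma$. Suppose we raise by $r$ the label of a site chosen by some rule, and the rule chooses the same site afterwards. This operation is injective and, by Mecke's formula, multiplies probabilities by $e^{-r}$.

Call an event *stable* if it depends only on the set of labelled sites used by $\gamma$, and is preserved when this set is enlarged or its labels are raised.

LEMMA 3.1. *Let $\mathcal G$ be stable and let $W\subset[1,n-1]$ consist of $\ell$ times. Let $N_r$ be the event that $\gamma$ uses no label $\ge r$ during $W$. Then $\mathbb P(\mathcal G\cap N_r)\le Ce^r\ell^{-1}\mathbb P(\mathcal G)$.*

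PROOF. Call $t$ occupied if $\gamma_t$ is a site. On $\mathcal G\cap N_r$, raise the label at an occupied $t\in W$ by $r$. The images for different $t$ are disjoint subsets of $\mathcal G$, so
$$\sum_{t\in W}\mathbb P(\mathcal G,\ N_r,\ t\text{ occupied})\le e^r\mathbb P(\mathcal G).$$

If $t$ is unoccupied, raise by $\kappa$ the labels of the previous and next sites of $\gamma$, when they exist. This gives $\mathbb P(\mathcal G,\ N_r,\ t\text{ unoccupied})\le e^{2\kappa}\mathbb P(\mathcal G_t)$. Here $\mathcal G_t$ is the event that $\mathcal G\cap N_{r+\kappa}$ occurs, $t$ is unoccupied, and every path missing one of these neighboring sites has deficit at least $1$.

On $\mathcal G_t$, insert a site at time $t$, within distance $1/2$ of $\gamma_t$, with label at least $r+\kappa$. Its weight is at least $1$, and moving $\gamma_t$ to it costs at most $1/4$. So the new geodesic uses it, and had deficit at most $1/4$ before the insertion. It therefore uses the neighboring sites, and by uniqueness all the sites of $\gamma$. Thus $\mathcal G$ still holds.

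The inserted site can be recovered from the new configuration $\omega$. Suppose $p\ne p'$ were both possible. The geodesic of $\omega-\delta_p$ avoids $p'$, because of $N_{r+\kappa}$, and vice versa. So both equal the geodesic of $\omega-\delta_p-\delta_{p'}$. But this path can be improved by visiting $p'$, a contradiction.

Mecke's formula now gives $ce^{-r}\sum_t\mathbb P(\mathcal G_t)\le\mathbb P(\mathcal G)$. Adding the two estimates proves the lemma. $\square$

Fix a large $s_0$. Put $y(s)=1$ for $s<s_0$, and for $s\ge s_0$ put
$$r(s)=\tfrac1{20}\log s,\qquad \ell(s)=\lceil s^{1/10}\rceil,\qquad y(s)=\Delta(r(s))\in[1,Cs^{1/20}].$$

LEMMA 3.2. *Let $0=t_0<t_1<\dots<t_k<n$ and $s_i=t_i-t_{i-1}$. Let $\mathcal E$ be the event that $\gamma$ uses a site of the column at each of $t_1,\dots,t_k$. Then*
$$\mathbb P(\mathcal E)\le\prod_{i=1}^kC\big(s_iy(s_i)\big)^{-d/2}.$$

PROOF. Write $r_i,\ell_i,y_i$ for the values at $s_i$. Call gap $i$ *long* if $s_i\ge s_0$.

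*Step 1: finding large weights.* For each long gap and each $a\in\{t_{i-1},t_i\}$, consider those of the windows $(a-\ell_i,a]$ and $(a,a+\ell_i]$ which lie in $[1,n-1]$. Let $\mathcal G$ be the event that $\mathcal E$ occurs and $\gamma$ uses a label $\ge r_i$ in each such window. Applying Lemma 3.1 to one window at a time gives $\mathbb P(\mathcal G)\ge2^{-4k}\mathbb P(\mathcal E)$.

*Step 2: raising them.* On $\mathcal G$, first raise the labels of $\gamma$ at $t_1,\dots,t_k$ by $\kappa$. Then take the long gaps in increasing order of length. For gap $i$ and each $a\in\{t_{i-1},t_i\}$, consider the sites of $\gamma$ whose current label is at least $r_i$. Choose the last at or before time $a$ and the first after $a$, when they exist, and raise their labels by $1$. Each such step adds at least $y_i$ to a weight.

The image $\mathcal G'$ of $\mathcal G$ satisfies $\mathbb P(\mathcal G')\ge C^{-k}\mathbb P(\mathcal E)$. Later steps only raise labels which are already at least $r_i$. So the sites chosen for $(i,a)$ have the same description in terms of the final labels.

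*Step 3: shearing.* Let $u=(u_1,\dots,u_k)$, where $u_i\in10\mathbb Z^d$ and $|u_i|\le\frac14\sqrt{s_iy_i}$. Let $\psi^u$ start at $0$, increase linearly by $u_i$ over gap $i$, and be constant after $t_k$. Let $\mathcal G_u$ be the event that $\mathcal G'$ occurs after each layer $t$ is translated by $-\psi^u_t$. All the $\mathcal G_u$ have probability $\mathbb P(\mathcal G')$, and there are at least $\prod_ic(s_iy_i)^{d/2}$ of them. It suffices to show that they are disjoint.

Suppose $\mathcal G_u$ and $\mathcal G_{u'}$ both occur, with $u\ne u'$. Translate the two geodesics back, to obtain paths $\gamma,\gamma'$ in $\omega$. Let $G$ be the total weight added in Step 2 to sites of $\gamma$ which are not on $\gamma'$, and define $G'$ symmetrically. In the first translated configuration $\gamma$ beats $\gamma'$ by at least $G$. In the second, $\gamma'$ beats $\gamma$ by at least $G'$.

When we add these inequalities, the weights and the squared increments cancel. The increment $v_i$ of $\gamma-\gamma'$ over gap $i$ is within $4$ of $u_i-u_i'$, so
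$$G+G'\le\sum_i\frac{(u_i-u_i')\cdot v_i}{s_i}<\sum_ic_i,\qquad c_i:=\frac{2|u_i-u_i'|^2}{s_i}\le\frac{y_i}2.\tag{3.1}$$

If $0<c_i\le1/2$, then $v_i\ne0$, so the paths differ at $t_{i-1}$ or at $t_i$. The first raise at that time contributes at least $1$ to $G$, and it is claimed by at most two gaps.

If $c_i>1/2$, then gap $i$ is long, and $|\gamma_a-\gamma'_a|\ge\sqrt{s_i}/10$ for some $a\in\{t_{i-1},t_i\}$. We claim that a site chosen for $(i,a)$ on one path is missed by the other. Its raise then contributes $y_i\ge c_i$ to $G+G'$.

If the claim fails, both paths have the same chosen sites, at times $\tau^-\le a<\tau^+$. Here we put $\tau^-=0$ or $\tau^+=n$ if the site does not exist. By Step 1, $\tau^+-\tau^-\le2\ell_i$. The difference $\gamma-\gamma'$ vanishes at $\tau^-$. It also vanishes at $\tau^+$, unless $\tau^+=n$, in which case its last increment is zero. At intermediate times both paths have weights at most $Q(r_i)\le Cs_i^{1/20}$, and the shears have bounded increments. So (2.1) gives $|\gamma_a-\gamma'_a|\le C\ell_i^2s_i^{1/20}\le Cs_i^{1/4}$. This is impossible for large $s_0$, and proves the claim.

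Thus $G+G'\ge\sum_ic_i$, contrary to (3.1). $\square$

PROOF OF THEOREM 2.1. Since $d\ge2$, (2.3) gives $\sum_s(sy(s))^{-d/2}<\infty$. Let $L$ be the number of sites of the column used by $\gamma$. Expanding the product and using Lemma 3.2, we find $\eta>0$ such that, for all $n$,
$$\mathbb E(1+\eta)^L\le\sum_{k\ge0}(C\eta)^k\le2.$$

Instead of adding $\varepsilon$ to each weight in the column, add $1$ independently with probability $\varepsilon$. By convexity this does not decrease the expected passage time. The gain over $T_n^*$ is then at most the number $\tilde L$ of sites of the column on the new geodesic.

The event that a given finite set of sites is the set used by the geodesic is increasing in their weights, and decreasing in all the others. So its probability does not decrease if we remove the additions off this set, and on the set raise labels by $\kappa$ instead of adding $1$. A label modified in this way has density at most $1+\varepsilon e^\kappa$ relative to the exponential law. Summing over sets by Mecke's formula gives, for small $\varepsilon$,
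$$\mathbb E\tilde L\le\mathbb E\big[L(1+\varepsilon e^\kappa)^L\big]\le C.$$

Finally, we may assume $g<\infty$. Continuing $\gamma$ to $(n+N,0)$ gives $\mu_{n+N}\ge\mathbb ET_n^*+\mu_N-\mathbb E|\gamma_n|^2/2N$. Hence $\mathbb ET_n^*\le\liminf_N(\mu_{n+N}-\mu_N)\le gn$. So with the defect $\mathbb ET_n\le gn+C$, and $g_D(\varepsilon)=g$ by superadditivity. $\square$

**4. Wall defects.**

PROOF OF THEOREM 2.2. Choose $\eta>0$ so small that $\chi'=\chi+\eta$ satisfies
$$b:=\tfrac12(1-3\chi')-\eta>0.$$
Let $n$ be a large power of $2$, and truncate the weights at $N=n^\eta$. By (2.2), truncation changes neither $T_n$ nor its geodesic unless $\mathcal M_n>N/2$. For large $p$ this has probability $o(1)$, and $\mu_n$ and $\mu_{2n}$ change by $o(1)$.

Divide the weights by $N$ and distances by $\sqrt N$, and apply Proposition 2.3. We obtain $\mu_{2n}-2\mu_n\le Cn^{\chi'}$. Summing over scales gives $g<\infty$ and $gn-\mu_n\le Cn^{\chi'}$. Also, with probability at least $1/2$, the geodesic has weight at least $gn/2$, uses only weights at most $N$, and stays within $W=Cn^{(1+\chi')/2}$ of $0$. It then uses at least $gn/2N$ sites.

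By averaging, some translate of the wall contains at least $cn/(NW)$ of these sites in expectation. Translate the endpoints instead, and concatenate many such paths. This gives
$$n\,g_D(\varepsilon)\ge gn-Cn^{\chi'}+c\varepsilon n^{\chi'+b}.$$
Take $n$ comparable to a large multiple of $\varepsilon^{-1/b}$. Then $g_D(\varepsilon)\ge g+1/n$, so any $a>1/b$ will do. $\square$

**5. The fluctuation bound.** In this section all weights lie in $(0,1]$. No constant depends on $F$ or $\varrho$.

5.1. *An identity at the branch point.* Write $T^x=T_{[0,n]}(0,x)$, with geodesic $\gamma^x$. Fix $x$. Let $\tau$ be the time of the last site shared by $\gamma^x$ and $\gamma^0$, which we call the *branch point*. By uniqueness the paths agree up to time $\tau$. Let $m^x,m^0$ be the decreases in $T^x,T^0$ when this site is deleted, and put
$$\mathcal J=\mathcal J_x=\min(m^x,m^0)\,(\gamma^x_{\tau+1}-\gamma^0_{\tau+1}).$$
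If there is no shared site, put $\tau=0$ and $\mathcal J=0$. By (2.1), $|\mathcal J|\le4$.

Define
$$A_I(a,b)=T_I(a,b)+\frac{|b-a|^2}{2|I|}-\mu_{|I|},\qquad A_n=A_{[0,n]}.$$
By shear invariance this is a centered stationary field on $\mathbb R^{2d}$. Also $|A_I|\le|I|$.

LEMMA 5.1. *Let $0<u<n$, and let $\mathbb E_u$ integrate over layer $u$ only. Then*
$$\mathbb E_u\ddot\gamma^x_u=0,\qquad \mathbb E_u[\ddot\gamma_u^xT^0]=\mathbb E_u[\mathcal J;\tau=u].\tag{5.1}$$
*Moreover*
$$\mathbb E\big(A_n(0,x)-A_n(0,0)\big)^2=2\int_0^1x\cdot\mathbb E\Big[\frac\tau n\mathcal J_{sx}\Big]ds.\tag{5.2}$$

PROOF. Add a site $(u,z)$ of weight $m$. For almost every $z$ this increases $T^x$ by $\alpha(z)$, the positive part of
$$T_{[0,u]}(0,z)+m+T_{[u,n]}(z,x)-T^x.$$
It increases $T^0$ by the analogous $\beta(z)$. Both functions are Lipschitz with compact support. For almost every $z$ with $\alpha(z)>0$, the gradient $\nabla\alpha(z)$ is the value of $\ddot\gamma_u^x$ in the new configuration.

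By (2.1), $\ddot\gamma^x_u=0$ unless $\gamma^x_u$ is a site. So Mecke's formula expresses the left sides of (5.1) through $\int\nabla\alpha\,dz=0$ and $\int\beta\nabla\alpha\,dz$. Now
$$\beta\nabla\alpha-\min(\alpha,\beta)\nabla(\alpha-\beta)=\tfrac12\nabla\big(\beta^2-(\beta-\alpha)_+^2\big).$$
We may therefore replace $\beta\nabla\alpha$ by $\min(\alpha,\beta)\nabla(\alpha-\beta)$. This vanishes unless both geodesics use the new site, and then it equals $\min(\alpha,\beta)(\gamma^x_{u+1}-\gamma^0_{u+1})$. A second use of Mecke's formula gives (5.1).

Summation by parts gives $\nabla_xA_n(0,x)=-\sum_u(u/n)\ddot\gamma_u^x$. So $\nabla_x\mathbb E[A_n(0,x)A_n(0,0)]=-\mathbb E[\tau\mathcal J/n]$, and (5.2) follows by stationarity. $\square$

The bound $|\mathcal J|\le4$ alone leads to the exponent $1/3$. We will gain a power by showing that the direction of $\mathcal J$ is nearly forgotten.

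5.2. *The scale of fluctuations.* For $\ell$ a power of $2$, let
$$Y_\ell=\sup_{a,b}\Big(|A_\ell(a,b)|-\frac{|a|^2+|b|^2}{\ell}\Big),\qquad \sigma_1=1,\qquad \sigma_{2\ell}=\max(2^{1/4}\sigma_\ell,\ \mathbb EY_{2\ell}).$$
Call $\ell$ a *record* if $\sigma_\ell=\mathbb EY_\ell$. Define $\sigma_\ell$ for other $\ell$ by rounding down, and put $w_\ell=\sqrt{\ell\sigma_\ell}$. We write $\sigma_I,w_I,\mu_I$ for the values at $|I|$. Let $\|Z\|_\psi=\inf\{u:\mathbb Ee^{|Z|/u}\le2\}$.

LEMMA 5.2. *We have $\|Y_\ell\|_\psi\le C\sigma_\ell$, and $\sigma_{r\ell}\le C(r\log r)\sigma_\ell$ for $r\ge2$.*

PROOF. Let $r$ be a power of $2$ and $u=\|Y_\ell\|_\psi$. Define $Y'$ like $Y_\ell$, with the penalty divided by $8r^2$. By stationarity, the supremum of $|A_\ell|$ on a cube of side $\sqrt{\eta\ell u}$ is stochastically at most $Y_\ell+C\eta u$. A union bound with $\eta=1$ gives $\|Y'\|_\psi\le v:=Cu\log r$. Using small cubes within distance $C(r,\eta)\sqrt{\ell u}$ of the origin gives
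$$\mathbb EY'\le C(r,\eta)\mathbb EY_\ell+C\eta u.$$

Cut $[0,r\ell]$ into $r$ equal pieces, and let $S$ be the sum of the corresponding independent copies of $Y'$. A deviation $e$ from the chord costs at least $e^2/2r\ell$, which absorbs the reduced penalties. Hence
$$|A_{r\ell}(a,b)+\mu_{r\ell}-r\mu_\ell|\le S+(|a|^2+|b|^2)/r\ell,$$
and so $Y_{r\ell}\le S+\mathbb ES$.

For $v'\ge v$, Cauchy–Schwarz gives $\mathbb Ee^{Y'/4v'}\le1+C(\mathbb EY'/v')^{1/2}$. Thus $\|S\|_\psi\le C(v+r^2\mathbb EY')$. Taking $\eta=r^{-2}$,
$$\|Y_{r\ell}\|_\psi\le C\log r\,\|Y_\ell\|_\psi+C(r)\sigma_\ell.$$
Choose $r$ with $C\log r\le r^{1/4}/2$ and use induction. This proves the first claim. The second follows from $\mathbb EY_{r\ell}\le2\mathbb ES$. $\square$

Fix $\delta\in(0,1/100)$; constants may now depend on $\delta$. Let $V(I,z)$ be the least $\Lambda\ge1$ such that, for all intervals $J\subset I$ and all $a,b$,
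$$|A_J(a,b)|\le\Lambda\sigma_J\Big(\frac{|I|}{|J|}\Big)^{\delta}\Big(1+\frac{|a-z|+|b-z|}{w_I}\Big)^{\delta/4}.\tag{5.3}$$
A partition into intervals is *graded* if, for each $j$, the number of pieces with length in $[2^j,2^{j+1})$ is at most an absolute constant.

LEMMA 5.3. *We have $\mathbb P(V(I,z)>\Lambda)\le Ce^{-c\sqrt\Lambda}$. If $(I_i)$ is a graded partition of $I$, then $0\le\mu_I-\sum_i\mu_{I_i}\le C\sigma_I$ and*
$$V(I,z)\le C\max_i\Big(V(I_i,z)\,(|I_i|/|I|)^{\delta/2}\Big)^2.$$

PROOF. Suppose $J\subset I$ has a graded partition $(J_i)$ whose pieces satisfy (5.3). Summing a geometric series bounds $|A_J(a,b)+\mu_J-\sum_i\mu_{J_i}|$ by
$$\sup_{e\ge0}\Big\{C\Lambda\sigma_J\Big(\frac{|I|}{|J|}\Big)^\delta\Big(1+\frac{|a-z|+|b-z|+e}{w_I}\Big)^{\delta/4}-\frac{e^2}{2|J|}\Big\}.$$
This is at most the right side of (5.3) with $C\Lambda^2$ in place of $\Lambda$.

By Lemma 5.2 and a union bound, the least $\Lambda$ that works for all dyadic subintervals has an exponential tail. Every interval has a graded partition into dyadic ones. Taking expectations with $I=J$ shows that $\mu_J-\sum_i\mu_{J_i}\le C\sigma_J$ for such a partition, and the tail bound follows. Taking expectations again, now with $\Lambda=V(J,z)$, extends the bound on means to all graded partitions. For the last claim, use the pieces $J\cap I_i$ and the inequality $w_I\le C(|I|/|I_i|)^2w_{I_i}$. $\square$

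Suppose $V(I,z)\le\Lambda$, and that a path on $J\subset I$ has deficit $\nu$ and stays in the ball $B(z,Rw_I)$. Splitting it at one time shows that its largest distance $e_J$ from its chord satisfies
$$e_J^2\le|J|\Big(\nu+C\Lambda\sigma_J(|I|/|J|)^\delta(1+R)^{\delta/4}\Big).\tag{5.4}$$

LEMMA 5.4. *Let $V(I,z)\le\Lambda$. Let $\pi$ be a path on $W\subset I$, with endpoints in $B(z,\Lambda w_I)$ and deficit at most $\Lambda\sigma_W$.*

(i) *The path stays in $B(z,C\Lambda w_I)$.*

(ii) *Suppose also that its endpoints are within $2\Lambda w_W$ of each other, that $J\subset W$, and that the deficit is at most $\Lambda\sigma_J$. Then $\operatorname{diam}\pi(J)\le C\Lambda(|I|/|J|)^{\delta/2}w_J$.*

PROOF. For (i), apply (5.4) to $W$ and solve for $R$. For (ii), take intervals $J=J_0\subset J_1\subset\dots\subset W$ whose lengths double, except at the last step. The slopes of consecutive chords differ by at most $Ce_{J_i}/|J_i|$. By (5.4) and Lemma 5.2 this is at most $C\Lambda2^{-\delta i/4}(|I|/|J|)^{\delta/2}w_J/|J|$. Now sum over $i$. $\square$

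If $V(I,z)\le\Lambda$, $a,b\in B(z,C\Lambda w_I)$ and $|a-b|\le C\Lambda(|I|/|J|)^{\delta/2}w_J$, then
$$|T_J(a,b)-\mu_J|\le C\Lambda^2(|I|/|J|)^\delta\sigma_J.\tag{5.5}$$
This bounds the cost of a *splice*, in which a geodesic piece on $J$ is replaced by one whose endpoints have moved by $O(w_J)$. Similarly, suppose $V(I,z)\le\Lambda$ for two configurations which differ only in the layers of $J$. Then for endpoints in $B(z,\Lambda w_I)$,
$$\text{their passage times on $I$ differ by at most }C\Lambda^2(|I|/|J|)^\delta\sigma_J.\tag{5.6}$$

LEMMA 5.5. (i) *For each $\eta'>0$ there is $\eta>0$ such that, for all large powers $\ell$ of $2$,*
$$\mathbb E\sup_{|a|,|b|\le\eta w_\ell}|A_\ell(a,b)-A_\ell(0,0)|\le\eta'\sigma_\ell.$$

(ii) *If $\ell$ is a large record, then $\mathbb E(A_\ell(0,x)-A_\ell(0,0))^2\ge c\sigma_\ell^2$ for some $|x|\le Cw_\ell$. Also $\mu_{r\ell}-r\mu_\ell\ge cr\sigma_\ell$ for all integers $r\ge C$.*

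(iii) *We have $\sigma_{r\ell}\le Cr^{2/3}\sigma_\ell$ for all $r,\ell\ge1$.*

PROOF. Suppose $V([0,\ell],0)\le\Lambda$, and splice on the first and last intervals of length $\ell/r$. This shows that moving endpoints in $B(0,\Lambda w_\ell)$ by at most $w_{\ell/r}$ changes $A_\ell$ by at most $C\Lambda^2r^{\delta-1/4}\sigma_\ell$. Part (i) follows. Using a finite net, we also get $\mathbb EY_\ell\le C\mathbb E|A_\ell(0,0)|+\sigma_\ell/2$. So $\mathbb E|A_\ell(0,0)|\ge c\sigma_\ell$ at large records.

Take $|x|=Rw_\ell$. In $A_\ell(0,0)$ and $A_\ell(x,x)$, restrict the paths to lie within $|x|/3$ of their chords, and truncate the values at a large multiple of $\sigma_\ell$. The resulting variables are independent. For large $R$, Lemmas 5.3 and 5.4 show that they differ from the originals in $L^1$ by a small multiple of $\sigma_\ell$. Hence $\mathbb E|A_\ell(x,x)-A_\ell(0,0)|\ge c\sigma_\ell$. Moving one endpoint at a time, and using stationarity and time reversal, gives the first claim in (ii).

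Next take $2m+1$ consecutive intervals of length $\ell$. Cross the middle one from $0$ to $0$ or from $x$ to $x$, whichever is better, and interpolate linearly the positions at the other division times. By independence,
$$\mu_{(2m+1)\ell}\ge(2m+1)\mu_\ell+c\sigma_\ell-|x|^2/m\ell.$$
Take $m$ large and use superadditivity to finish (ii).

If $r\ell$ is a large record, the Efron–Stein inequality over $r$ pieces and (5.6) give $c\sigma_{r\ell}^2\le\operatorname{Var}T_{r\ell}\le Cr^{1+2\delta}\sigma_\ell^2$. Between records $\sigma$ grows with exponent $1/4$, so (iii) follows. $\square$

5.3. *Nearly optimal paths.* By *boundary data* on $I=[s,t]$ we mean deterministic functions $f_-,f_+$ which are bounded above, finite somewhere, and equal to $-\infty$ outside a bounded set. They define the problem of maximizing $f_-(\pi_s)+H(\pi)+f_+(\pi_t)$.

Cut $W\subset I$ into $r$ equal pieces. The *profile* $\Pi\pi\in\mathbb R^N$, where $N=d(r-1)$, lists the deviations of $\pi$ from its chord on $W$ at the division times.

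LEMMA 5.6. *For any boundary data, let $\mathcal K$ be the set of profiles of paths with deficit at most $\nu$. The probability that $\mathcal K$ does not lie within distance $\rho$ of an affine subspace of dimension less than $q$ is at most $(Cr^6\nu|W|/\rho^2)^q$.*

PROOF. Identify $v\in\mathbb R^N$ with a piecewise linear path vanishing outside $W$. For now use the inner product $\langle v,v'\rangle=\sum_t(v_{t+1}-v_t)\cdot(v'_{t+1}-v'_t)$.

Subtract $\langle v,\Pi\pi\rangle$ from the objective, and let $\mathcal K_v$ be the closed convex hull of the profiles with deficit at most $\nu$ in the new problem. Translating layer $t$ by $v_t$ shows that $v+\mathcal K_v$ has the law of $\mathcal K_0$. Adding two optimality inequalities gives
$$\langle v-v',p-p'\rangle\le2\nu\qquad(p\in\mathcal K_v,\ p'\in\mathcal K_{v'}).$$

Let $P$ be the orthogonal projection onto a fixed subspace $S$ of dimension $q$. By the last display, the set $\{v\in S:P\mathcal K_v\supset B_S(0,a)\}$ has diameter at most $\nu/a$. Its expected volume is $\int_S\mathbb P(P\mathcal K_0\supset B_S(v,a))\,dv$. Hence
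$$\mathbb P(P\mathcal K_0\text{ contains a ball of radius }2a)\le(\nu/a^2)^q.$$

Suppose $\mathcal K_0$ is not within $\rho'$ of an affine subspace of dimension less than $q$. By John's ellipsoid theorem it contains a $q$-dimensional ball of radius $\rho'/N$. Write a basis for the directions of this ball in fixed orthonormal coordinates, and choose a $q\times q$ minor of maximal modulus. By Cramer's rule, the projection onto those coordinates contains a ball of radius $\rho'/N^2$. A union bound over the coordinates gives probability at most $(4N^5\nu/\rho'^2)^q$.

Finally, the Euclidean norm satisfies $|v|^2\le r|W|\langle v,v\rangle$, so take $\rho'=\rho/\sqrt{r|W|}$. $\square$

A *block* is a pair of powers of $2$, $\ell<L$, with $M=L/\ell\le\ell$. Let $\Lambda$ be the power of $2$ nearest $M^\delta$. The block is *regular* if every range $[\lambda,\Lambda\lambda]\subset[\ell,L]$ contains a record.

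For the rest of this subsection, fix a regular block, an interval $I$ of length $L$, and $B=B(z,\Lambda w_L)$. We take $\delta$ small and then $M$ large. Exponents denoted by $C$ do not depend on $\delta$. Dyadic subintervals are those obtained by bisecting $I$.

LEMMA 5.7. *There is $r_0=\Lambda^C$ such that, outside an event of probability smaller than any power of $1/M$, the following holds for all dyadic $W\subset I$ with $|W|\ge r_0\ell$. Let $\gamma,\gamma'$ be paths on $I$ with endpoints in $B$ and deficits at most $\sigma_W$. Suppose that $\gamma$ is a geodesic on $W$, and that they share no site during $W$. Then their profiles on $W$, with $r_0$ pieces, differ by at least $\Lambda^{-C}w_W$ in some coordinate.*

PROOF. We may assume $V(I,z)\le\Lambda$. Choose a record $\lambda$ with $r=|W|/\lambda\in[\Lambda^{C_0},\Lambda^{C_0+1}]$. Put $r_0=\Lambda^{C_0+1}$ and $\lambda'=\lambda/\Lambda^{C_1}$, where $C_0$ is large and $C_1$ is much larger.

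The *checkpoints* divide $W$ into pieces of length $\lambda$. The *net* is $w_{\lambda'}\mathbb Z^d$, of which only $M^C$ points will matter. Also divide $W$ into $\Lambda$ equal intervals $U$. Let $c$ be the constant in the last bound of Lemma 5.5(ii), and take $\eta$ from Lemma 5.5(i) with $\eta'=c/4$.

*Step 1: $\gamma$ follows a geodesic between net points.* Round the positions of $\gamma$ at the ends of each $U$ to the net, and let $\Gamma_U$ be the geodesic between the rounded points. We claim that for some $U$, the paths $\Gamma_U$ and $\gamma$ are within $\eta w_\lambda/3$ at all checkpoints.

On each $U$ we may use either $\Gamma_U$, or $\gamma$ spliced to the rounded points on intervals of length $\lambda'$. By Lemma 5.4 and (5.5), all $2^\Lambda$ concatenations have deficit at most $\Lambda^C\sigma_{\lambda'}$ between their net endpoints. Here $C$ is independent of $C_0,C_1$, for small $\delta$. If the claim fails, their profiles form a box with $\Lambda$ orthogonal sides of length at least $\eta w_\lambda/3$. Apply Lemma 5.6 with $q=\Lambda$ and $\rho=\eta w_\lambda/10$, and sum over net endpoints. For large $C_1$ the probability is at most $M^C\Lambda^{-\Lambda}$.

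*Step 2: no good path runs alongside such a geodesic.* Fix a geodesic $\Gamma$ between net points on $U$, a quarter $U'$ of $U$, and an affine function $\varphi$ with end values in the net. The quarter consists of $r'=r/4\Lambda$ pieces $J$ of length $\lambda$. Delete the sites of $\Gamma$. In the remaining configuration, let $Z_J$ be the supremum of $A_J$ over endpoints within $\eta w_\lambda$ of those of $\Gamma+\varphi$. We claim that
$$\mathbb P\Big(\sum_JZ_J\ge cr'\sigma_\lambda/2\Big)\le e^{-c'r'}.\tag{5.7}$$

For a deterministic path in a fresh configuration, the $Z_J$ are independent, with mean at most $c\sigma_\lambda/4$ and $\psi$-norm at most $C\sigma_\lambda$. Then (5.7) is Bernstein's inequality. Now sum over the possible sets of sites of $\Gamma$ by Mecke's formula. That a given set is the geodesic is a decreasing event for the remaining configuration, while the event in (5.7) is increasing. So Harris–FKG gives (5.7). A union bound excludes all these events.

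Suppose that $\gamma$ or $\gamma'$ were within $\eta w_\lambda$ of $\Gamma+\varphi$ at the checkpoints of $U'$, and used no site of $\Gamma$ there. By (5.3) and Lemma 5.5,
$$\sum_JZ_J\ge\mu_{r'\lambda}-r'\mu_\lambda-\Lambda^3\sigma_W\ge(cr'-\Lambda^4r^{2/3})\sigma_\lambda.$$
For large $C_0$ this has been excluded.

*Step 3.* Take $U$ from Step 1. By Step 2 with $\varphi=0$, $\gamma$ shares sites with $\Gamma_U$ in the first and last quarters of $U$. So they coincide in between, and $\gamma'$ uses no site of $\Gamma_U$ in the second quarter. By Step 2 again, $\gamma'-\gamma$ is not within $\eta w_\lambda/3$ of an affine function at all checkpoints. This proves the lemma. $\square$

Now take two problems on $I$, with boundary data supported in $B$. A *cell* is a pair $(I',z')$, where $I'\subset I$ has length $\ell$ and endpoints in $(\ell/4)\mathbb Z$, and $z'\in w_\ell\mathbb Z^d$. A *detour* from $\gamma$ is a path on some $[s,t]$ which agrees with $\gamma$ at $s$ and $t$ and uses none of its sites in between. Define two events.

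- $\mathcal C(I',z')$: $V(I,z)\le\Lambda$, and the problems have optimal paths which agree up to some time $t\in I'$, are within $dw_\ell$ of $z'$ at time $t$, and share no later site.
- $\mathcal D(I',z')$: in addition, one of these paths has a detour in $I$ of duration at least $L/100$ and deficit at most $\sigma_\ell$.

Let $\mathcal C^*(I',z')$ be the event that $\mathcal C(I',z')$ can be made to occur by changing the layers of $I'$. Define $\mathcal D^*$ similarly. These events depend only on the other layers. As projections of Borel sets, they are universally measurable.

LEMMA 5.8. *Let $0<\zeta<1/100$. If $\delta$ is small enough and then $M$ is large enough, then for all boundary data,*
$$\sum_{(I',z')}\mathbb P(\mathcal C^*(I',z'))\le M^\zeta,\qquad \sum_{(I',z')}\mathbb P(\mathcal D^*(I',z'))\le M^{-1/5}.$$

PROOF. By Lemma 5.4, at most $M^{3d}$ cells are possible. Put $\zeta_1=\zeta/10d$ and $\nu=\Lambda^4\sigma_\ell$. Let $\ell_1$ be the power of $2$ nearest $M^{\zeta_1}\ell$.

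Apply Lemma 5.6 to both problems and all dyadic $W$ with $|W|\ge\ell_1$, using $\Lambda r_0$ pieces and $\rho=M^{-\zeta_1/20}w_W$. There is $q=q(\zeta,d)$ for which the total probability of failure is at most $M^{-10d}$, for all small $\delta$. We work off this event, and assume $V(I,z)\le\Lambda$ and the conclusion of Lemma 5.7.

Call a cell a *candidate* if $\mathcal C^*$ occurs. Take its two paths from the changed configuration, and replace their pieces on $I'$ by geodesics of the true configuration. As in (5.6), the resulting paths $\pi^1,\pi^2$ have deficits at most $\nu$ in the true problems. They agree before $I'$ and share no site after $I'$. They are geodesics on each side of $I'$.

*Counting times.* Cut a dyadic $W$ into $\Lambda$ equal parts, of length at least $\ell_1$. Suppose that $10q$ parts contain left endpoints of candidates. Choose $2q$ candidates $I'_1<\dots<I'_{2q}$, each followed, strictly before the next, by a whole part $W_i$.

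By Lemma 5.7, some coordinate $\phi_i$ of the profile on $W_i$ satisfies $|\phi_i(\pi_i^1-\pi_i^2)|\ge\Lambda^{-C}w_W$. The matrix $\big(\phi_j(\pi_i^1-\pi_i^2)/w_W\big)_{ij}$ is triangular, so its determinant has modulus at least $\Lambda^{-Cq}$.

On the other hand, its entries are at most $\Lambda^C$, by Lemma 5.4. Each $\phi_j$ is a linear function, of norm at most $2$, of the profile on $W$. So the rows lie within $C(q)M^{-\zeta_1/20}$ of a linear subspace of dimension $2q-1$. For small $\delta$ this is a contradiction.

We iterate this bound over at most $2/\delta$ generations. It follows that there are at most $C(q,\delta)\Lambda M^{\zeta_1}$ candidate intervals.

*Counting locations.* Fix $I'$. Choose a dyadic $W$ of length $\ell_1$, disjoint from $I'$ and within distance $2\ell_1$ of it. For a candidate $(I',z')$, the path $\pi^1$ stays within $\Lambda^3w_W$ of $z'$ during $W$.

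Take a maximal set of such $z'$ at mutual distances at least $3\Lambda^3w_W$. Their paths are disjoint on $W$, so their profiles are $\Lambda^{-C}w_W$-separated. The profiles are also bounded by $\Lambda^Cw_W$, and lie within $\rho$ of an affine subspace of dimension less than $q$. So there are at most $\Lambda^{Cq}$ of them. Each accounts for at most $\Lambda^CM^{d\zeta_1}$ values of $z'$.

For small $\delta$ there are therefore at most $M^{\zeta/2}$ candidates. This proves the first bound.

If some $\mathcal D^*$ occurs, the detour covers a dyadic $W$ of length $2^{-10}L$ which is disjoint from $I'$. Replace the pieces on $I'$ as before. By Lemma 5.7, one problem then has two paths of deficit at most $\nu$ whose profiles on $W$ differ by $\Lambda^{-C}w_L$. By Lemma 5.6 with $q=1$, this has probability at most $\Lambda^CM^{-1/4}$. Multiplying by $M^{\zeta/2}$ proves the second bound. $\square$

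5.4. *Growth between two scales.*

LEMMA 5.9. *For every $\eta>0$, $\sigma_{r\ell}\le C(\eta)r^{1/3+\eta}\sigma_\ell$ for all $r,\ell\ge1$.*

PROOF. The supremum of $\log_2(\sigma_{2^m\ell}/\sigma_\ell)$ over $\ell,F,\varrho$ is subadditive in $m$. Let $\beta$ be its growth rate, and suppose $\beta>1/3$.

For large $M$, choose $F$, $\varrho$ and a range of scales of ratio $M^3$ over which $\sigma$ grows by at least $M^{3\beta}/2$. Over any subrange of ratio $r$ it grows by at least $r^\beta M^{-o(1)}$. In particular, every subrange of ratio $\Lambda$ contains a record. So there is a regular block $(\ell,n)$ of ratio $M$, with $n$ a record and $\sigma_n/\sigma_\ell\ge M^{\beta-o(1)}$.

Put $j_s=\sigma_s^2/w_s=\sigma_s^{3/2}s^{-1/2}$. We show that $j_n\le M^{\zeta+C\delta}j_\ell$, with $\zeta,\delta$ as in Lemma 5.8. For small $\zeta,\delta$ this contradicts $\beta>1/3$. By Lemma 5.5(ii), it suffices to bound (5.2) by $M^{\zeta+C\delta}w_nj_\ell$ when $|x|\le Cw_n$.

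A *hat* of half-width $s$ is a function $h(u)=(1-|u-u_0|/s)_+$. Its support is $I_h=[u_0-s,u_0+s]$. Suppose $I_h\subset[0,n]$, and let $E$ depend only on layers outside those of $I_h$. Let $\tilde T^0$ be obtained by resampling the layers of $I_h$. By (5.1),
$$\mathbb E[h(\tau)\mathcal J;E]=\mathbb E\Big[\frac{\gamma^x_{u_0+s}-2\gamma^x_{u_0}+\gamma^x_{u_0-s}}s\,(T^0-\tilde T^0);E\Big].$$
Lemmas 5.3 and 5.4, (5.6) and Hölder's inequality give
$$|\mathbb E[h(\tau)\mathcal J;E]|\le C(n/s)^{2\delta}j_s\,\mathbb P(E)^{1-\delta}.\tag{5.8}$$

On $[0,n]$, the function $u/n$ is a combination, with coefficients in $[0,1]$, of hats of half-width $\ell/2$ centered at positive multiples of $\ell/2$. For each of these except the one centered at $n$, let $E_h=\bigcup_{z'}\mathcal C^*(I_h,z')$. By (5.8) and Lemma 5.8, the terms $\mathbb E[h(\tau)\mathcal J;E_h]$ have total modulus at most $M^{\zeta+C\delta}j_\ell$.

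On $E_h^c$ we refine the hat. A hat of half-width $s\ge2$ equals $\frac12h^-+h^\circ+\frac12h^+$, for three hats of half-width $s/2$. Along a sequence $h=h_0,h_1,\dots$ of refinements, let $F_i$ be the event that some component $I''$ of $I_{h_{i-1}}\setminus I_{h_i}$ has
$$V(I'',0)>\Lambda^{1/3}2^{\delta i/2}.$$
Here $I_{h_{-1}}=[0,n]$. Stop refining when the first $F_i$ occurs.

If we reach half-width $1$ and none has occurred, then $V([0,n],0)\le\Lambda$ by Lemma 5.3. In that case $h(\tau)=0$ on $E_h^c$. The event of stopping at $h_i$ depends only on layers outside those of $I_{h_i}$. So (5.8) gives
$$|\mathbb E[h(\tau)\mathcal J;E_h^c]|\le Cj_\ell\sum_{i\ge0}3^i(2^iM)^{2\delta}2^{i/2}\exp(-c\Lambda^{1/6}2^{\delta i/4})\le j_\ell/M.$$

For the hat centered at $n$, with $s=\ell/2$,
$$\sum_{u<n}h(u)\ddot\gamma^x_u=-\nabla_xT^x-(\gamma_n^x-\gamma^x_{n-s})/s.$$
Resample the last $s$ layers. The second term is bounded as in (5.8). After integration along the segment in (5.2), the first contributes a multiple of $\mathbb E[(T^x-T^0)(T^0-\tilde T^0)]$. By exchangeability this equals
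$$\tfrac12\mathbb E\big[(T^x-\tilde T^x-T^0+\tilde T^0)(T^0-\tilde T^0)\big].$$
By (5.6), its modulus is at most $CM^{2\delta}\sigma_\ell^2\le CM^{2\delta}w_nj_\ell$. $\square$

5.5. *Rotation about the branch point.* We now prove that $\sigma_n\le Cn^\chi$ for some $\chi<1/3$. Suppose not. Then there is a sequence of choices of $F,\varrho$ and records $n=2^K\to\infty$ with
$$\sigma_n\ge n^{1/3-o(1)}.\tag{5.9}$$

Consider the maximal runs of at least $m$ consecutive $k\le K$ for which $2^k$ is not a record. On these runs $\sigma$ grows with exponent $1/4$. Apply Lemma 5.9 on the complementary ranges, of which there are at most $K/m+1$, and compare with (5.9). We find that for each $\eta>0$, if $m$ and then $K$ are large,
$$\text{these runs have total length at most }\eta K.\tag{5.10}$$

Fix $\zeta=10^{-4}/d$, and $\delta$ as in Lemma 5.8. Let $|x|\le Cw_n$ and $z=\gamma^0_\tau$. Put $S_k=[\tau-2^k,\tau+2^k]$. Let $V_j$ be the larger value of $V(\cdot,z)$ on the two components of $S_{j+1}\setminus S_j$, and put
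$$\Xi_k=\max_{0\le j\le K}V_j2^{-\delta|j-k|/2}.$$

LEMMA 5.10. *For $k\le K$ we have $V(S_k,z)\le C\Xi_k^2$, and both geodesics stay in $B(z,C\Xi_k^2w_{2^k})$ during $S_k\cap[0,n]$. For each $\eta>0$ there is $\Lambda_0$ such that, for large $n$, with probability at least $1-1/n$,*
$$V([0,n],0)\le\log^3n,\qquad \#\{k\le K:\Xi_k>\Lambda_0\}\le\eta K.\tag{5.11}$$

PROOF. The first bound follows from Lemma 5.3. For either geodesic, let $R_kw_{2^k}$ be its largest distance from $z$ during $S_k\cap[0,n]$. Compare the chords on successive intervals, using (5.4) and Lemma 5.5(iii). This gives
$$R_k\le C\sum_{j=k}^K2^{-(j-k)/6}\,\Xi_j(1+R_j)^{1/2}.$$
Since $\Xi_j\le2^{\delta|j-k|/2}\Xi_k$, the quantity $R=\max_j(1+R_j)/\Xi_j^2$ satisfies $R\le C\sqrt R$. So $R\le C$.

The first part of (5.11) follows from Lemma 5.3, and implies $|z|\le n^2$. The count in (5.11) is at most
$$\sum_j\big(1+(4/\delta)\log_2V_j\big)\mathbf 1\{V_j>\Lambda_0\}.$$
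For a deterministic center the $V_j$ are independent. Any fixed exponential moment of a summand tends to $1$ as $\Lambda_0\to\infty$. So the sum exceeds $\eta K$ with probability at most $n^{-10d}$, if $\Lambda_0$ is large. Rounding $z$ to $\mathbb Z^d$ changes each $V_j$ by a bounded factor, and a union bound over centers completes the proof. $\square$

For $K/2\le j\le K$, choose a cell $(I_j,z_j)$ by a fixed rule. The interval $I_j\subset[0,n]$ has length $2^j$, has endpoints in $2^{j-2}\mathbb Z$, and contains $S_{j-2}\cap[0,n]$. The point $z_j\in w_{2^j}\mathbb Z^d$ is nearest to $z$.

Call $[i,j]$ a *tie* if one of the two geodesics has a detour in $I_j$ of duration at least $2^j/100$ and deficit at most $\sigma_{2^i}$. Given $m_0$, call $k\in[0.6K,0.9K]$ *tied* if there is a tie with $j\ge k$ and $i=\lfloor(j+k)/2\rfloor-m_0$. Call such a $k$ *good* if it is not tied and $\Xi_k\le\Lambda_0$.

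LEMMA 5.11. *There are $\Lambda_0,m_0$ such that, for large $n$, there are at least $K/10$ good scales with probability at least $1-2n^{-1/1000}$.*

PROOF. Assume (5.11), with $\eta$ small. It suffices to bound the probability that $K/10$ scales are tied.

A tied $k$ lies in the threefold dilate of its tie $[i,j]$. By the Vitali covering lemma, we can choose ties whose threefold dilates are disjoint and whose total length is at least $K/100$. These ties, the gaps between them and the gap below $K$ form a sequence of consecutive ranges in $[K/2,K]$. All have length at least $m_0$, except possibly the top gap. For large $m_0$ there are at most $2^{\zeta K}$ such sequences, even if each range is also given a binary mark.

A range $[i,j]$ of length $m\ge m_0$ defines a block $(2^i,2^j)$. Call it *usable* if this block is regular and $C\Xi_j^2\le2^{\delta m}$, for a suitably large $C$. An irregular range contains a run of about $\delta m$ non-records. If the second condition fails and $m_0$ is large, then $\Xi_k>\Lambda_0$ throughout the upper half of the range. By (5.10) and (5.11), we can therefore arrange that the unusable ranges have total length at most $\zeta K$.

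For a usable range, take as boundary data on $I_j$ the passage times outside $I_j$, restricted to $B(z_j,\Lambda w_{2^j})$. By Lemma 5.10, the two geodesics are optimal for these data and $\mathcal C^*(I_i,z_i)$ occurs. If the range is a tie, then $\mathcal D^*(I_i,z_i)$ occurs.

Fix the sequence of ranges, and which of them are usable. We sum the probability of all these events over the possible sequences of cells, starting with the smallest scale. For the range $[i,j]$, condition on the layers outside those of $I_j$. They determine the boundary data and all the events for larger scales. With $M=2^{j-i}$, the sum over $(I_i,z_i)$ contributes at most:

- $M^{-1/5}$ for a usable tie, by Lemma 5.8;
- $M^\zeta$ for a usable gap, by the same lemma;
- $M^{d+2}$ for an unusable range, by counting cells.

The top cell and a short top gap contribute at most $C(m_0)(\log n)^C$. So the total probability is at most
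$$C(m_0)(\log n)^C\,2^{(d+4)\zeta K}\,2^{-(K/100-\zeta K)/5}\le n^{-1/1000}.\qquad\square$$

Since $d\ge2$, we can fix a two-dimensional subspace containing $x$, which we identify with $\mathbb C$. The *twist* by angle $\phi_j$ at scale $j$ rotates every layer of $S_j$ about $z$ by $\phi_j$ in this plane. Twists commute, and they leave every $V_j$ unchanged.

LEMMA 5.12. *There is $\phi\in(0,1)$, depending on $\Lambda_0$ and $m_0$, with the following property for large $n$. Suppose $k$ is good and $S_k\subset[0,n]$, and put $\lambda=2^k$. Apply twists by angles $|\phi_j|\le\phi$ at scales $j\le k$, and possibly delete the branch point. Then at times $\tau\pm3\lambda/4$ the new geodesics occupy the positions of the old ones, rotated by $\phi_k$.*

PROOF. Let $\gamma$ be one of the old geodesics and $\tilde\gamma$ the corresponding new one. Constants may depend on $\Lambda_0$ and $m_0$. By Lemma 5.3, $V(S_k,z)\le C$ in both configurations.

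A detour which meets $S_k$ and has duration $\lambda'\ge\lambda/8$ lies in $I_j$, where $j$ is least with $2^j\ge\min(36\lambda',n)$. Since $k$ is not tied,
$$\text{its deficit is at least }c(\lambda'/\lambda)^{1/8}\sigma_\lambda.\tag{5.12}$$

Let $Rw_\lambda$ be the larger distance of $\tilde\gamma$ from $z$ at the two ends of $S_k$. We first show that $R\le C$. Replace the part of $\tilde\gamma$ on $S_k$ by a geodesic of the old configuration. By (5.3) and Lemma 5.10, the resulting path has deficit at most $C(1+R)^{\delta/4}\sigma_\lambda$.

For large $R$, the distant point lies on a detour of this path from $\gamma$. Let $k'\ge k$ be least such that $S_{k'}$ contains the detour. Lemmas 5.10 and 5.4(i) give $R\le C4^{k'-k}(1+R)^{\delta/4}$. So the detour has duration at least $cR^{1/3}\lambda$. Now (5.12) gives $cR^{1/24}\le C(1+R)^{\delta/4}$, which bounds $R$.

Let $\ell=2^{-m}\lambda$. On each component of $S_{j+1}\setminus S_j$, for $k-m\le j<k$, rotate $\tilde\gamma$ back into the old configuration. This moves it by at most $Cm\phi w_\lambda$, which is at most $w_\ell$ if $\phi$ is small in terms of $m$. Join the pieces to each other, and to the part outside $S_k$, by $O(m)$ splices on intervals of length between $\ell$ and $4\ell$. One of these intervals covers $S_{k-m}$.

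By (5.5), the resulting path $\pi$ loses at most $Cm2^{(\delta-1/4)m}\sigma_\lambda$. The same construction carries $\gamma$ into the new configuration. So $\pi$ has deficit at most twice this amount.

For large $m$, (5.12) forces $\pi$ to share a site with $\gamma$ in each of
$$[\tau+5\lambda/8,\ \tau+3\lambda/4]\quad\text{and}\quad[\tau+3\lambda/4,\ \tau+7\lambda/8].$$
Between these sites both paths are geodesics, so they coincide at time $\tau+3\lambda/4$. There $\pi$ is $\tilde\gamma$ rotated by $-\phi_k$. The argument at time $\tau-3\lambda/4$ is the same. $\square$

PROOF OF PROPOSITION 2.3. Add to $\omega$ a site at a fixed $(t,z)$ with fixed weight, where $n^{0.9}\le t\le n-n^{0.9}$. Let $\Phi\in\mathbb C$ be the projection of $\mathcal J$ if the added site is the branch point, and $0$ otherwise.

Apply twists about $(t,z)$ at the scales $k\in[0.6K,0.9K]$, with independent angles $\phi_k$ uniform on $\{0,\phi\}$. This preserves the law of $\omega$. Let $G_k$ be the event that, for every choice of the angles at smaller scales, changing $\phi_k$ from $0$ to $\phi$ multiplies $\Phi$ by $e^{i\phi}$. It depends only on $\omega$ and the angles at larger scales. Averaging over the angles one at a time, from the smallest scale upwards, gives
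$$|\mathbb E\Phi|\le\mathbb E\big[|\Phi|\cos(\phi/2)^{\#\{k:\,G_k\text{ occurs}\}}\big].$$

Suppose that $\Phi\ne0$ and that $k$ is good in the twisted configuration. Then $G_k$ occurs. Indeed, Lemma 5.12 fixes the positions of both geodesics at times $t\pm3\lambda/4$, with and without the added site, up to rotation by $\phi_k$. The value of $\Phi$ is determined by these positions and the layers between them, and all of these rotate together when $\phi_k$ changes.

Integrating over the added site by Mecke's formula, and using Lemma 5.11,
$$\Big|\mathbb E\Big[\frac\tau n\mathcal J;\ n^{0.9}\le\tau\le n-n^{0.9}\Big]\cdot\frac{x}{|x|}\Big|\le4\cos(\phi/2)^{K/10}+8n^{-1/1000}\le Cn^{-c}.$$

The event $\tau<n^{0.9}$ contributes at most $4n^{-0.1}$. If $\tau>n-n^{0.9}$ and (5.11) holds, then Lemma 5.4 gives $|x|\le n^{-0.01}w_n$. For such small $x$ we use $|\mathcal J|\le4$.

Insert these bounds in (5.2), with $x$ from Lemma 5.5(ii). We obtain
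$$c\sigma_n^2\le Cn^{-c}w_n=Cn^{-c}\sqrt{n\sigma_n}.$$
So $\sigma_n\le Cn^{1/3-2c/3}$, which contradicts (5.9).

Thus $\sigma_n\le Cn^\chi$ for some $\chi<1/3$, uniformly in $F$ and $\varrho$. Lemma 5.2 gives $\operatorname{Var}T_n\le Cn^{2\chi}$. Lemma 5.3 gives $\mu_{2n}-2\mu_n\le Cn^\chi$, and summing over scales gives $gn-\mu_n\le Cn^\chi$. Lemmas 5.3 and 5.4(i) give $\mathbb E\max_t|\gamma_t|^2\le Cw_n^2\le Cn^{1+\chi}$. $\square$
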